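\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Zb}{\mathbb Z^2_{\bullet}}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\title{A short proof of delocalization in the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Lis. For $c\in[\sqrt3,2]$ the six-vertex measures on
growing tori converge to a polynomially mixing limit, and for $c\in[\sqrt{2+\sqrt2},2]$ the
variance of the height function diverges in this limit. One more standard estimate extends the
second statement to all $c\in[\sqrt3,2]$.

Like Lis, we start from the Baxter--Kelland--Wu representation and known properties of the
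critical random cluster model. The new step is an elementary variance inequality involving the
average height of many faces, taken modulo two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main results}
Fix $j_1,j_2\in\mathbb N$ and let $\T_n=(\Z/2nj_1\Z)\times(\Z/2nj_2\Z)$. By an \emph{arrow
configuration} on $\T_n$ or $\Z^2$ we mean an orientation of the edges in which every vertex has
two incoming and two outgoing edges. The \emph{six-vertex measure} $\mu_n$ with parameter $c>0$
gives an arrow configuration on $\T_n$ a probability proportional to $c^N$, where $N$ counts the
vertices whose two incoming edges are opposite to each other.

The purpose of this article is to give a simple proof of the two main results of Lis~\cite{Lis}.
The first concerns the limit of large tori.

\begin{theorem}\label{thm:limit}
Let $c\in[\sqrt3,2]$.
\begin{itemize}
\item[$(i)$] As $n\to\infty$, the measures $\mu_n$ converge weakly to a translation invariant
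probability measure $\mu$ on arrow configurations on $\Z^2$, which does not depend on $j_1,j_2$.
\item[$(ii)$] There is $\kappa=\kappa(c)>0$ with the following property. If the events $A$ and $B$
are determined by the arrows in finite boxes $\Lambda$ and $\Lambda'$ at graph distance $d$, then
\[
|\mu(A\cap B)-\mu(A)\mu(B)|\le Kd^{-\kappa},
\]
where, for given $c$, the constant $K$ depends only on $|\Lambda|$ and $|\Lambda'|$.
\item[$(iii)$] Every nontrivial translation is ergodic for $\mu$.
\end{itemize}
\end{theorem}

The second concerns the \emph{height function} $h$ on the faces of $\Z^2$. Color the faces like a
chessboard, fix a white face $u_0$, and let $h(u_0)=\pm1$ be a fair sign independent of the arrows.
On a step to an adjacent face, $h$ goes up by one if the arrow crossed points from right to left,
and down by one otherwise. Thus $h$ is even on all black faces.

\begin{theorem}[Delocalization]\label{thm:deloc}
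Let $c\in[\sqrt3,2]$. Then $\mathbf{Var}_\mu[h(u)]\to\infty$ as the face $u$ tends to infinity.
\end{theorem}

Lis proved this for $c\in[\sqrt{2+\sqrt2},2]$ and asked whether his approach, perhaps with another
observable, reaches the rest of the interval. For his range our proof is complete at the end of
Section~\ref{sec:decay}. Section~\ref{sec:rest} answers his question.

More is known by other methods. The case $c=2$ is due to Glazman and Peled~\cite{GP}.
Duminil-Copin, Karrila, Manolescu and Oulamara~\cite{DKMO} proved logarithmic growth of the
variance for $c\in[1,2]$, using the Bethe ansatz and a crossing theory for the level sets of $h$.
Glazman and Lammers~\cite{GL} treated the same range without integrability. They use a joint FKG
inequality for spins and percolation edges, the non-coexistence theorem and $\T$-circuits, followed
by a renormalization argument for the quantitative bounds. For $c\in[\sqrt3,2]$ the height function
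is now known to converge to the Gaussian free field~\cite{DKLM}, and the preprint~\cite{OAI}
announces this for $0<c\le2$. Our contribution is therefore the proof and not the statements.

\subsection*{Outline of the approach}
The Baxter--Kelland--Wu (BKW) representation~\cite{BKW} produces the arrows by orienting the loops
of a critical random cluster model independently, with complex ``probabilities''. Following Lis, we
use it to transfer to $\mu$ the results of Duminil-Copin, Sidoravicius and Tassion~\cite{DCST} on
that model. These results are our only substantial input. The plan of the proof of
Theorem~\ref{thm:limit} is that of~\cite{Lis}, including the use of the Burton--Keane theorem and
the truncation of loops at scale $\sqrt d$. We shorten it by transferring arbitrary local functions
directly, with no expansion in spin correlations.

For Theorem~\ref{thm:deloc}, take a finite set $S$ of black faces and put
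\begin{equation}\label{eq:chi}
h_S=\frac1{|S|}\sum_{x\in S}h(x),\qquad \chi(S)=\E_\mu\big[e^{i\pi h_S}\big].
\end{equation}
Let $V(x-y)=\E_\mu[(h(x)-h(y))^2]$ for black faces $x,y$, and let
$v=\liminf_{|u|\to\infty}V(u)$. Since $h$ is even on black faces, $e^{i\pi h_S}$ is a local
function of the arrows. Mixing and the expansion of a square then give
\begin{equation}\label{eq:key}
v\ \ge\ \frac1{|S|^2}\sum_{x,y\in S}V(x-y)+\frac2{\pi^2}\big(1-|\chi(S)|^2\big).
\end{equation}
Now let $S$ consist of $m$ well separated faces. In the BKW formula for $\chi(S)$, each loop
surrounding exactly one of them contributes a factor of modulus less than one. There are many such
loops, so $\chi(S)$ can be made as small as we like. Then \eqref{eq:key} becomes
$v\ge(1-\frac1m)v+\frac2{\pi^2}$, and since $m$ can be arbitrarily large, $v=\infty$.

For $|S|=2$, $\chi(S)$ is the two-point function of the spins $i^h$ studied in~\cite{Lis}. There,
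the passage from its decay to delocalization takes a second, conditioned torus measure, an
auxiliary percolation model with an Edwards--Sokal coupling, a Burton--Keane argument without
deletion tolerance, and a criterion from~\cite{Lis2}. Inequality~\eqref{eq:key} replaces all of
these, and the endpoint $c=\sqrt{2+\sqrt2}$ needs no separate treatment. In contrast
with~\cite{DKMO,GL}, we use no correlation inequality, percolation argument or crossing estimate for
the six-vertex model itself. On the other hand we obtain no rate of divergence, and
unlike~\cite{GL} we do not reprove any part of~\cite{DCST}.

Loop formulas for exponentials of $h$, such as Lemma~\ref{lem:cos} below, are known; see
\cite{Dub,Lis,DKKMO,Chen}. The idea that the variance gains a constant from one scale to a larger
one is also familiar, for instance from~\cite{DKMO}, where the gain comes from crossing estimates.
To our knowledge, inequality~\eqref{eq:key} and this use of the observable~\eqref{eq:chi} are new.

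\section{The Baxter--Kelland--Wu representation of local functions}\label{sec:BKW}

Throughout, $c\in[\sqrt3,2]$, and we define $\lambda\in[0,\frac\pi3]$ and $q\in[1,4]$ by
\[
c=2\cos\tfrac\lambda2,\qquad \sqrt q=2\cos\lambda .
\]
The range $c\ge\sqrt{2+\sqrt2}$ corresponds to $\lambda\le\frac\pi4$.

Join two black faces by a \emph{bond} when they share a corner. This gives a rotated square lattice
$\Zb$, whose dual lattice is formed by the white faces. Each vertex of $\Z^2$ is the midpoint of
one bond and of its dual bond. A percolation configuration $\xi$ declares each bond open or closed,
and in the dual configuration $\xi^\dagger$ a dual bond is open when its bond is closed. At every
vertex of $\Z^2$, link the four edges in two pairs, by two quarter turns that do not cross the open
bond or open dual bond at that vertex. This splits the edges of $\Z^2$ into disjoint simple curves,
the boundaries between the clusters of $\xi$ and those of $\xi^\dagger$. Closed curves are called
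\emph{loops}. The same construction applies on $\T_n$, where all curves are loops. We regard
configurations on $\T_n$ as periodic configurations on $\Z^2$ when taking limits.

Encode the orientation of a loop $\ell$ by $\epsilon_\ell=\pm1$, with $+1$ meaning clockwise if
$\ell$ is contractible. Set
\[
w_\ell=\sqrt q,\quad P_\ell(\pm1)=\frac{e^{\pm i\lambda}}{2\cos\lambda}
\quad\text{if $\ell$ is contractible},\qquad
w_\ell=2,\quad P_\ell(\pm1)=\frac12\quad\text{otherwise}.
\]
Let $\phi_n$ be the probability measure on percolation configurations on the torus with
$\phi_n(\xi)\propto\prod_\ell w_\ell$.

Let $f$ be a complex function of the arrows on a finite set of edges $E$; such functions are called
\emph{local}. If all curves of $\xi$ through $E$ are loops, an orientation $\epsilon$ of these
loops determines the arrows on $E$, and hence a value $f(\xi,\epsilon)$. On the torus or in the
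plane, define
\begin{equation}\label{eq:hat}
\hat f(\xi)=\sum_\epsilon f(\xi,\epsilon)\prod_{\ell\text{ through }E}P_\ell(\epsilon_\ell).
\end{equation}
Since $P_\ell(1)+P_\ell(-1)=1$, enlarging $E$ does not change $\hat f$. Since
$|P_\ell(\pm1)|\le1$ and at most $|E|$ loops pass through $E$,
\begin{equation}\label{eq:bound}
|\hat f|\le2^{|E|}\|f\|_\infty .
\end{equation}
If $g$ is a function of the arrows on $E'$, then the sum factorizes and
\begin{equation}\label{eq:product}
\widehat{fg}=\hat f\,\hat g\qquad\text{whenever no loop passes through both $E$ and $E'$}.
\end{equation}

\begin{lemma}[Baxter, Kelland and Wu]\label{lem:BKW}
For every function $f$ of the arrows on $\T_n$, we have $\E_{\mu_n}[f]=\E_{\phi_n}[\hat f]$.
\end{lemma}

\begin{proof}
Consider pairs $(\xi,\epsilon)$, where $\epsilon$ orients all loops of $\xi$. Give such a pair a
factor $e^{i\lambda/4}$ for each right turn and $e^{-i\lambda/4}$ for each left turn. We sum $f$
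against this weight in two ways.

First fix the arrows. At a vertex whose incoming edges are adjacent, one linking is compatible with
the arrows, and it makes one turn of each kind. At a vertex whose incoming edges are opposite, both
linkings are compatible, and they contribute $e^{i\lambda/2}+e^{-i\lambda/2}=c$. So the arrow
configuration receives its six-vertex weight $c^N$.

Next fix $\xi$. Along a simple loop, the number of right turns minus the number of left turns is
$4\epsilon_\ell$ if the loop is contractible and $0$ if it is not. So the pair has weight
$\prod_\ell w_\ell P_\ell(\epsilon_\ell)$, and the sum over $\epsilon$ equals
$\hat f(\xi)\prod_\ell w_\ell$. Dividing by the same identity for $f=1$ proves the lemma.
\end{proof}

\section{The infinite volume limit}\label{sec:limit}

From now on we use coordinates in which $\Zb$ is the standard square lattice, with origin $0$ at a
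black face adjacent to $u_0$. Unless stated otherwise, distances and diameters refer to the
supremum norm $|\cdot|$ in these coordinates, which is half the graph distance of $\Z^2$. We write
$Q_r(x)$ for the box of radius $r$ around $x$, and $Q_r=Q_r(0)$.

Let $p=\sqrt q/(1+\sqrt q)\ge\frac12$. The \emph{critical random cluster measure} on a finite graph
gives $\xi$ a weight $\sqrt q$ per open bond and $q$ per cluster. Given all other bonds, a bond $b$
is then open with probability
\begin{equation}\label{eq:onebond}
p\quad\text{if an open path avoiding $b$ joins its endpoints},\qquad 1-p\quad\text{otherwise}.
\end{equation}
On a subgraph of $\Zb$ this is called the \emph{free} measure. The \emph{wired} measure is obtained
by first identifying all boundary vertices. See~\cite{Gri} for the basic theory.

\begin{theorem}[Duminil-Copin, Sidoravicius and Tassion~\cite{DCST}]\label{thm:DCST}
For $q\in[1,4]$ there are $\beta,\delta>0$ and $C<\infty$ such that the following hold.
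\begin{itemize}
\item[$(a)$] The free and wired measures on $Q_r$ have the same weak limit $\phi$ as $r\to\infty$.
It is translation invariant and self-dual, and $\phi$-a.s.\ all clusters of $\xi$ and $\xi^\dagger$
are finite.
\item[$(b)$] For $r\ge1$, under the wired measure on the annulus $Q_{4r}\setminus Q_r$, an open
path joins the inner and outer boundaries with probability at most $1-\delta$. Consequently, under
$\phi$ the cluster of $0$ has diameter at least $r$ with probability at most $Cr^{-\beta}$.
\item[$(c)$] If $2r\le R$, and $F$, $F'$ are local functions of the bonds in $Q_r$ and outside
$Q_R$ respectively, then
$|\E_\phi[FF']-\E_\phi[F]\E_\phi[F']|\le C(r/R)^\beta\|F\|_\infty\|F'\|_\infty$.
\end{itemize}
\end{theorem}

In the numbering of the arXiv version of~\cite{DCST}, parts $(a)$ and $(b)$ are properties P1, P2
and the usual annulus form of P5 in Theorem~3, which hold by Theorem~4. Part $(c)$ is the
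inequality following Theorem~5, summed over the values of $F$ and $F'$.

We also use two classical facts. The Burton--Keane theorem~\cite{BK} says that a translation
invariant percolation measure has a.s.\ at most one infinite cluster if it has \emph{finite
energy}, meaning that the conditional probability of a bond being open, given all others, is
bounded away from $0$ and $1$. Holley's criterion~\cite[Theorem~4.8]{GHM} says that, for strictly
positive measures on finitely many bonds, $\nu_2$ stochastically dominates $\nu_1$ if
$\nu_1(b\text{ open}\mid\zeta_1)\le\nu_2(b\text{ open}\mid\zeta_2)$ for every bond $b$ and all
configurations $\zeta_1\le\zeta_2$ of the other bonds.

\subsection{Convergence of the loop measures}

\begin{lemma}\label{lem:phi}
The measures $\phi_n$ converge weakly to $\phi$.
\end{lemma}

\begin{proof}
Let $\nu$ be a subsequential limit. At most two loops visit the midpoint of a bond, and
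$w_\ell\in[1,2]$, so switching a bond changes $\phi_n(\xi)$ by a factor of at most $4$. Hence $\nu$
has finite energy. It is also translation invariant, so it has at most one infinite cluster.

We claim that $\nu$ satisfies~\eqref{eq:onebond}. Fix a bond $b$ and a box containing it, and take
$n$ large. Suppose that an open path in the box joins the endpoints of $b$ and avoids $b$. If $b$
is open, it completes a contractible circuit, and the two loops at its midpoint lie on opposite
sides of this circuit. The inner loop is contractible, and closing $b$ merges the two into one loop
homotopic to the outer one. So the weight is divided by $\sqrt q$, and under $\phi_n$ the bond $b$
is open with conditional probability $p$. Symmetrically, this probability is $1-p$ if an open dual
path in the box joins the endpoints of the dual bond $b^\dagger$ and avoids $b^\dagger$. Both
conditions are local, so both statements pass to $\nu$, for every box.

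Moreover, $\nu$-a.s.\ one of the two paths exists. Indeed, if the first does not, then after
closing $b$ its endpoints lie in different clusters. By finite energy and uniqueness, one of these
is finite. It is then separated from the other by an open dual circuit, which must use $b^\dagger$.
This proves the claim.

By~\eqref{eq:onebond}, the $\nu$-probability that a bond of $Q_r$ is open, given the other bonds of
$Q_r$, lies between the corresponding probabilities for the free and wired measures on $Q_r$. These
two are increasing in the configuration. By Holley's criterion, the restriction of $\nu$ to $Q_r$
lies stochastically between the free and wired measures. Theorem~\ref{thm:DCST}$(a)$ now gives
$\nu=\phi$.
\end{proof}

\subsection{Convergence and mixing of the six-vertex measures}
For a finite set of edges $E$, let $G_r(E)$ be the event that every curve through $E$ is a loop of
diameter at most $r$. If $f$ depends on the arrows on $E$, then $G_r(E)$ and
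$\hat f\one_{G_r(E)}$ depend only on the bonds within distance $r+2$ of $E$, in the same way in the
plane and on all large tori. Every curve runs alongside a cluster of $\xi$, so
Theorem~\ref{thm:DCST}$(b)$ gives
\begin{equation}\label{eq:G}
\phi\big(G_r(E)^c\big)\le C'|E|\,r^{-\beta}
\end{equation}
with $C'$ depending only on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
$(i)$ Let $f$ depend on the arrows on $E$, and split $\hat f$ according to whether $G_r(E)$ occurs.
By Lemmas~\ref{lem:BKW} and~\ref{lem:phi} and the bound~\eqref{eq:bound},
\[
\limsup_{n\to\infty}\big|\E_{\mu_n}[f]-\E_\phi[\hat f]\big|
\le2^{|E|+1}\|f\|_\infty\,\phi\big(G_r(E)^c\big).
\]
The right-hand side vanishes as $r\to\infty$. The space of arrow configurations is compact, so
$\mu_n$ converges weakly to a probability measure $\mu$, characterized by
\begin{equation}\label{eq:plane}
\E_\mu[f]=\E_\phi[\hat f]\qquad\text{for all local }f.
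\end{equation}
This formula does not involve $j_1,j_2$. Like each $\mu_n$, the limit is invariant under
translations and under the reversal of all arrows.

$(ii)$ Implicit constants may depend on $c$, $|\Lambda|$ and $|\Lambda'|$, and we may assume that
$d$ is large in terms of these. Put $f=\one_A$, $g=\one_B$, $r=\lfloor\sqrt d\rfloor$, and
\[
F=\hat f\,\one_{G_r(\Lambda)},\qquad F'=\hat g\,\one_{G_r(\Lambda')}.
\]
On $G_r(\Lambda)\cap G_r(\Lambda')$ no loop passes through both boxes, so $\widehat{fg}=FF'$ there
by~\eqref{eq:product}. Hence \eqref{eq:bound}, \eqref{eq:G} and \eqref{eq:plane} yield
\[
\mu(A\cap B)-\mu(A)\mu(B)=\E_\phi[FF']-\E_\phi[F]\E_\phi[F']+O(r^{-\beta}).
\]
The function $F$ depends on the bonds in a box of radius $2r$, and $F'$ on bonds outside the
concentric box of radius $\lfloor d/4\rfloor$. By Theorem~\ref{thm:DCST}$(c)$ the right-hand side
is $O((r/d)^\beta+r^{-\beta})=O(d^{-\beta/2})$.

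$(iii)$ Let $\tau$ be a nontrivial translation. By $(ii)$ we have $\mu(A\cap\tau^kA)\to\mu(A)^2$ as
$k\to\infty$ for local events $A$, and by approximation for all events. If $A$ is
$\tau$-invariant, this reads $\mu(A)=\mu(A)^2$.
\end{proof}

\section{Delocalization of the height function}\label{sec:deloc}

\subsection{The variance inequality}
Recall $h_S$ and $\chi(S)$ from~\eqref{eq:chi}, and that
\[
V(u)=\E_\mu\big[(h(u)-h(0))^2\big]\quad(u\in\Zb),\qquad
v=\liminf_{|u|\to\infty}V(u)\in[0,\infty].
\]
Each increment $h(x)-h(y)$ is a local function, and it has mean zero by the symmetry under arrow
reversal. By Theorem~\ref{thm:limit}$(ii)$ and linearity, the covariance of two local functions
tends to zero when one of them is translated to infinity.

\begin{lemma}\label{lem:key}
For every finite nonempty set $S\subset\Zb$,
\[
v\ \ge\ \frac1{|S|^2}\sum_{x,y\in S}V(x-y)+\frac2{\pi^2}\big(1-|\chi(S)|^2\big).
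\]
\end{lemma}

\begin{proof}
Let $u\in\Zb$ tend to infinity, with $S$ fixed. For $x\in S$ put $Y_x=h(x+u)-h(x)$, so that
$\E_\mu[Y_x^2]=V(u)$. We have
\[
Y_x-Y_y=\big(h(x+u)-h(y+u)\big)-\big(h(x)-h(y)\big),
\]
and the first term is the translate of the second by $u$. Mixing gives
$\E_\mu[(Y_x-Y_y)^2]=2V(x-y)+o(1)$, that is, $\E_\mu[Y_xY_y]=V(u)-V(x-y)+o(1)$. The average of the
$Y_x$ over $S$ is $D=h_{S+u}-h_S$, and therefore
\begin{equation}\label{eq:square}
V(u)=\frac1{|S|^2}\sum_{x,y\in S}V(x-y)+\E_\mu[D^2]+o(1).
\end{equation}
Since $h(0)$ and $h(u)$ are even, $e^{i\pi h_S}=e^{i\pi(h_S-h(0))}$ is a local function, and
$e^{i\pi h_{S+u}}=e^{i\pi(h_{S+u}-h(u))}$ is its translate by $u$. Mixing gives
$\E_\mu[e^{i\pi D}]=|\chi(S)|^2+o(1)$. Hence
\[
\tfrac{\pi^2}2\,\E_\mu[D^2]\ \ge\ \E_\mu[1-\cos\pi D]\ =\ 1-|\chi(S)|^2+o(1),
\]
and we conclude by inserting this in~\eqref{eq:square}.
\end{proof}

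It remains to find sets on which $\chi$ is small.

\begin{proposition}\label{prop:decay}
Let $m\ge4$ be even. There are sets $S_R\subset\Zb$, $R\in\mathbb N$, each consisting of $m$ faces
at mutual distances at least $R$, such that $\chi(S_R)\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:deloc}, given Proposition~\ref{prop:decay}]
Apply Lemma~\ref{lem:key} to $S_R$ and let $R\to\infty$. The sum has $m(m-1)$ terms with
$|x-y|\ge R$, so
\[
v\ge\Big(1-\frac1m\Big)v+\frac2{\pi^2}.
\]
A finite $v$ would thus satisfy $v\ge2m/\pi^2$ for every even $m\ge4$. Hence $v=\infty$.

For an arbitrary face $u$, let $x$ be a black face equal or adjacent to $u$. Then $h(u)$ has mean
zero and differs from $h(x)-h(0)$ by at most $2$. So
$\mathbf{Var}_\mu[h(u)]^{1/2}\ge V(x)^{1/2}-2\to\infty$.
\end{proof}

\subsection{Decay of $\chi$}\label{sec:decay}
For $t\in[0,1]$ let
\[
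\rho(t)=\frac{|\cos(\lambda+\pi t)|}{\cos\lambda}.
\]
Then $\rho\le2$, $\rho(0)=\rho(1)=1$, and $\rho(t)<1$ for $0<t<1-2\lambda/\pi$. In particular
$\rho(1/m)<1$ for $m\ge4$.

\begin{lemma}\label{lem:cos}
Let $t_\ell$ be the fraction of the faces of $S$ that are surrounded by the loop $\ell$. Then
\[
|\chi(S)|\le\E_\phi[W_S],\qquad\text{where}\quad W_S=\prod_\ell\rho(t_\ell).
\]
\end{lemma}

\begin{proof}
The height increases by $\epsilon_\ell$ on entering the loop $\ell$. Hence
$h_S-h(0)=\sum_\ell\epsilon_\ell(t_\ell-a_\ell)$, where $a_\ell\in\{0,1\}$ indicates whether $\ell$
surrounds $0$. Only the finitely many loops that separate two faces of $S\cup\{0\}$ contribute. For
$f=e^{i\pi(h_S-h(0))}$ the sum~\eqref{eq:hat} therefore factorizes:
\[
\hat f=\prod_\ell\frac{\cos(\lambda+\pi t_\ell-\pi a_\ell)}{\cos\lambda}.
\]
So $|\hat f|=W_S$, and the lemma follows from~\eqref{eq:plane}.
\end{proof}

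Since all clusters of $\xi$ and $\xi^\dagger$ are finite, $\phi$-a.s.\ infinitely many loops
surround $0$: the outer boundary of the cluster of $0$, the outer boundary of the cluster just
outside that loop, and so on. Let $N_R$ be the number of these loops with diameter less than $R$.
By bounded convergence,
\begin{equation}\label{eq:small}
\E_\phi\big[\rho(1/m)^{N_R}\big]\to0\qquad\text{as }R\to\infty.
\end{equation}
If $S$ consists of $0$ and $m-1$ faces at distance at least $R$ from $0$, then every loop counted
by $N_R$ has $t_\ell=1/m$. So we only have to control the factors of $W_S$ that exceed one.

\begin{proof}[Proof of Proposition~\ref{prop:decay} for $c\ge\sqrt{2+\sqrt2}$]
Here $\lambda\le\frac\pi4$, so $\rho\le1$ on $[0,\frac12]$. We split the faces into two distant
halves. Fix $R$, and let
\[
T=\{(jR,0):0\le j<m/2\},\qquad S=T\cup(T+y),\qquad |y|\ge mR.
\]
Let $E$ be the set of edges crossed by a fixed path of adjacent faces that visits all of $T$.

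A loop that avoids $E$ and $E+y$ surrounds all or none of each half. It has
$t_\ell\in\{0,\frac12,1\}$, and so $\rho(t_\ell)\le1$. There are at most $2|E|$ other loops, whence
$W_S\le4^{|E|}$ for every $y$.

Now fix $r$ and take $|y|$ large. On $G_r(E)\cap G_r(E+y)$, a loop through $E$ or $E+y$ is too
small to surround faces of both halves, so it has $t_\ell\le\frac12$. On this event all factors of
$W_S$ are therefore at most one, and $W_S\le\rho(1/m)^{N_R}$. By Lemma~\ref{lem:cos},
\[
|\chi(S)|\le\E_\phi\big[\rho(1/m)^{N_R}\big]+2\cdot4^{|E|}\,\phi\big(G_r(E)^c\big).
\]
Choose $r$ so that the last term is at most $1/R$, then choose $y$, and call the resulting set
$S_R$. By~\eqref{eq:small}, $\chi(S_R)\to0$.
\end{proof}

This completes the proof of both theorems of~\cite{Lis}.

\subsection{The remaining values of $c$}\label{sec:rest}
When $\lambda>\frac\pi4$, a loop around half of $S$ contributes a factor larger than one. We then
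keep all faces of $S$ at one scale and bound the number of large loops. The covering argument below
is of a standard kind; compare~\cite{Aiz} and~\cite[Section~2]{Chen}.

\begin{lemma}\label{lem:large}
Fix $m\ge1$, and let $M_R$ be the number of loops of diameter at least $R$ that meet $Q_{mR}$. Then
$\E_\phi[4^{M_R}]$ stays bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Each loop is the outer boundary of a cluster of $\xi$ or $\xi^\dagger$, and different loops bound
different clusters. By self-duality and the Cauchy--Schwarz inequality, it suffices to bound
$\E_\phi[16^M]$, where $M$ is the number of clusters of $\xi$ that have diameter at least $R/2$ and
meet $Q_{2mR}$.

Restrict $\xi$ to an annulus $Q_{4r}(y)\setminus Q_r(y)$, and let $X_y$ be the number of clusters
of the restriction that join its two boundaries. Condition on the bonds outside the annulus, and
reveal the clusters of the inner boundary vertices one at a time. After each step, all revealed
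bonds touching an unexplored vertex are closed. By the domain Markov property and
monotonicity~\cite[Chapters~3 and~4]{Gri}, the law of the unrevealed bonds is dominated by their
law under the wired measure on the annulus. By Theorem~\ref{thm:DCST}$(b)$, a further crossing
cluster thus exists with conditional probability at most $1-\delta$. Hence $X_y\ge j$ has
conditional probability at most $(1-\delta)^j$, and there are $s>0$ and $C_0<\infty$, depending
only on $q$, such that
\begin{equation}\label{eq:exp}
\E_\phi\big[e^{sX_y}\mid\text{bonds outside the annulus}\big]\le C_0 .
\end{equation}

Fix an integer $k$ with $e^{sk/81}\ge16$. For large $R$, take $r=\lfloor R/(20k)\rfloor$ and
$I=r\Zb\cap Q_{3mR}$; note that $|I|$ stays bounded as $R\to\infty$. A cluster counted by $M$
contains a path in $Q_{3mR}$ of diameter at least $R/4\ge5kr$. This path is covered by the boxes
$Q_r(y)$, $y\in I$, which have diameter $2r$, so it meets at least $k$ of them. The cluster has
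diameter larger than $8r$, so it crosses the annulus around each of these boxes. Therefore
$kM\le\sum_{y\in I}X_y$.

Sort the points $y\in I$ into $81$ classes according to $y/r$ modulo $9$. Within a class $J$ the
annuli are disjoint, so \eqref{eq:exp} can be applied to them one after another. By H\"older's
inequality,
\[
\E_\phi[16^M]\le\E_\phi\Big[e^{\frac s{81}\sum_{y\in I}X_y}\Big]
\le\prod_J\E_\phi\Big[e^{s\sum_{y\in J}X_y}\Big]^{1/81}\le C_0^{|I|/81}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay} for $\sqrt3\le c\le2$]
Take $S_R=\{(jR,0):0\le j<m\}$. A loop with $\rho(t_\ell)>1$ surrounds at least two of these faces
but not all of them, so it is counted by $M_R$. Hence $W_{S_R}\le\rho(1/m)^{N_R}2^{M_R}$. By
Lemma~\ref{lem:cos} and the Cauchy--Schwarz inequality,
\[
|\chi(S_R)|^2\le\E_\phi\big[\rho(1/m)^{2N_R}\big]\,\E_\phi\big[4^{M_R}\big].
\]
This tends to zero by~\eqref{eq:small} and Lemma~\ref{lem:large}.
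\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, \emph{On the number of incipient spanning clusters},
Nuclear Phys. B \textbf{485} (1997), 551--582.

\bibitem{BKW} R.~J. Baxter, S.~B. Kelland and F.~Y. Wu, \emph{Equivalence of the Potts model or
Whitney polynomial with an ice-type model}, J. Phys. A \textbf{9} (1976), 397--406.

\bibitem{BK} R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation},
Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{Chen} H.-B. Chen, H.~Duminil-Copin, T.~He, F.~Jacopin, D.~Krachun, I.~Manolescu and
J.~Xia, \emph{Critical exponents for planar random-cluster model with cluster-weight $q=4$},
arXiv:2605.30030.

\bibitem{Dub} J.~Dub\'edat, \emph{Topics on abelian spin models and related problems},
Probab. Surv. \textbf{8} (2011), 374--402.

\bibitem{DKMO} H.~Duminil-Copin, A.~Karrila, I.~Manolescu and M.~Oulamara, \emph{Delocalization of
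the height function of the six-vertex model}, arXiv:2012.13750.

\bibitem{DKKMO} H.~Duminil-Copin, K.~K. Kozlowski, D.~Krachun, I.~Manolescu and M.~Oulamara,
\emph{Rotational invariance in critical planar lattice models}, arXiv:2012.11672.

\bibitem{DKLM} H.~Duminil-Copin, K.~K. Kozlowski, P.~Lammers and I.~Manolescu, \emph{Gaussian free
field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$}, arXiv:2603.06268.

\bibitem{DCST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion, \emph{Continuity of the phase
transition for planar random-cluster and Potts models with $1\le q\le4$},
Comm. Math. Phys. \textbf{349} (2017), 47--107; arXiv:1505.04159.

\bibitem{GHM} H.-O. Georgii, O.~H\"aggstr\"om and C.~Maes, \emph{The random geometry of equilibrium
phases}, Phase Transitions and Critical Phenomena, vol.~18, Academic Press, 2001, 1--142.

\bibitem{GL} A.~Glazman and P.~Lammers, \emph{Delocalisation and continuity in 2D: loop $O(2)$,
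six-vertex, and random-cluster models}, Comm. Math. Phys. \textbf{406} (2025); arXiv:2306.01527.

\bibitem{GP} A.~Glazman and R.~Peled, \emph{On the transition between the disordered and
antiferroelectric phases of the 6-vertex model}, arXiv:1909.03436.

\bibitem{Gri} G.~Grimmett, \emph{The Random-Cluster Model}, Grundlehren Math. Wiss., vol.~333,
Springer, 2006.

\bibitem{Lis} M.~Lis, \emph{On delocalization in the six-vertex model},
Comm. Math. Phys. \textbf{383} (2021), 1181--1205; arXiv:2004.05337.

\bibitem{Lis2} M.~Lis, \emph{Spins, percolation and height functions},
Electron. J. Probab. \textbf{27} (2022).

\bibitem{OAI} OpenAI, \emph{The Gaussian free field limit of the balanced six-vertex model with
variance multiplier $1/\arcsin(c/2)$}, preprint, 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
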